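\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{{\sf poly}}
\newcommand{\agr}{{\sf agr}}
\newcommand{\List}{{\sf List}}
\newcommand{\coef}{{\sf coef}}
\newcommand{\price}{{\sf price}}
\newcommand{\Com}{{\sf Com}}
\newcommand{\rics}{{\sf R1CS}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{IOPs with Fewer Queries and Rounds\\ via Fault-Tolerant Degree Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
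For every $2\le R\le n$ we give an interactive oracle proof (IOP) for $\rics$ with length $O(Rn)$, round-by-round soundness $2^{-\lambda}$, $O(\kappa)$ rounds and $O(\lambda/\log R+\kappa\lceil\lambda/\log n\rceil)$ queries, where $\kappa=\log\log n/\log\log\log n$. In particular, NP has IOPs with soundness $1/n$, polynomial length, polynomial alphabet and $O(\kappa)$ queries. This improves on the $O(\log\log n)$ queries of [Arnon, Chiesa, Yogev, FOCS 2023] and [Minzer, Zheng, FOCS 2025].

We also obtain two bounds that Minzer and Zheng raised as possibilities. The first is constant round complexity at linear length, with $O(\lambda)$ queries for $\lambda\ge\sqrt{\log n}$. The second is $O(\lambda/\log n)$ queries at polynomial length, which we prove for standard soundness and $\lambda\ge\log n\cdot\poly(\log\log n)$.

Earlier protocols reduce the degree along a chain of steps, each of which must be reliable. We arrange fast but unreliable steps in a network, so that a false claim reaches the final check even if many steps fail.
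\end{abstract}

\section{Introduction}

In an interactive oracle proof~\cite{BCS,RRR}, a verifier exchanges messages with a prover and then reads only a few symbols of what the prover sent. This paper is about the following question:
\begin{center}
\emph{How many queries and rounds does it take to verify an NP statement with error $2^{-\lambda}$?}
\end{center}
The PCP theorem~\cite{ALMSS} gives $O(\lambda)$ queries with no interaction. However, a position in a proof of polynomial length carries $\Theta(\log n)$ bits of randomness, so one may hope for $O(\lceil\lambda/\log n\rceil)$ queries. For $\lambda=\log n$ and a polynomial alphabet, this is the sliding scale conjecture~\cite{BGLR}, or rather its analogue for IOPs. In applications one also wants short proofs, few rounds, and round-by-round soundness~\cite{CCH}, the notion used when an IOP is compiled into a non-interactive argument.

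\subsection{Prior Works}

\paragraph{Small soundness.} PCPs with constantly many queries are known for soundness $2^{-\log^{1-\delta}n}$~\cite{DFKRS}, and PCPs with $\poly(\log\log n)$ queries are known for soundness $1/n$~\cite{DHK}. Arnon, Chiesa and Yogev~\cite{ACY} gave IOPs with soundness $1/n$, polynomial length and alphabet, and $O(\log\log n)$ queries and rounds. To our knowledge this is the best query bound prior to the present work. Low-error IOPs can be converted into low-error PCPs~\cite{ABCY}, so the conjectures for the two models are closely tied.

\paragraph{Round-by-round soundness.} Improving on FRI~\cite{FRI} and STIR~\cite{STIR}, Minzer and Zheng~\cite{MZ} gave an IOP for $\rics$ with round-by-round soundness $2^{-\lambda}$, length $O(Rn)$, $O(\log\log n)$ rounds and
\begin{equation}\label{eq:MZ}
O\left(\frac{\lambda}{\log R}+\frac{\lambda^2}{\log^2 n}\cdot\log\log n\right)
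\end{equation}
queries, for $\lambda\ge\log n$ and $2\le R\le\poly(n)$. They suggested that the number of rounds might be made constant, and that $O(\lambda/\log n)$ queries might suffice at polynomial length. Baweja, Mishra, Mopuri and Shtepel~\cite{BMMS} then obtained $O(\lambda)$ queries with a linear-time prover, and proved a matching lower bound for proximity proofs for constant rate codes. Linear-size provers are also known with $O(\log^*n)$ rounds~\cite{ARR}. For constant soundness, linear length with constantly many rounds and queries was achieved in~\cite{BCGRS,BCGGRS,RR}.

\subsection{Main Result}

\paragraph{The $\rics$ problem:} an instance of size $n$ over a field $\F$ consists of matrices $A,B,C\in\F^{n\times n}$. It is satisfiable if some $z\in\F^n$ with $z_1=1$ has $(Az)_i(Bz)_i=(Cz)_i$ for all $i$.

Logarithms are in base $2$. Throughout, $n$ is sufficiently large, $\lambda\ge1$, the field $\F$ has characteristic $2$ (as in~\cite{MZ}), and
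\begin{equation}\label{eq:params}
2^{\lambda}\sqrt n\le|\F|\le 2^{n^{1/200}},\qquad 2\le R\le n,\qquad
T=\left\lceil\frac{\lambda}{\log n}\right\rceil,\qquad \kappa=\frac{\log\log n}{\log\log\log n}.
\end{equation}
All our IOPs are public-coin. The verifier, and the honest prover given a witness, run in polynomial time.

\begin{thm}\label{thm:main}
Fix $\delta\in(0,1]$. For parameters as in~\eqref{eq:params}, there are IOPs for $\rics$ with the following guarantees.
\begin{itemize}
\item Input: an instance of size $n$ over $\F$.
\item Completeness: perfect.
\item Round-by-round soundness: $2^{-\lambda}$.
\item Alphabet: $\F$.
\item Length: $O(Rn)$.
\item Round and query complexity: either one of
\begin{enumerate}
\item[(a)] $O(\kappa)$ rounds and $O\left(\frac{\lambda}{\log R}+T\kappa\right)$ queries;
\item[(b)] $O(1/\delta)$ rounds and $O\left(\frac{\lambda}{\log R}+T\log^{\delta}n\right)$ queries.
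\end{enumerate}
\end{itemize}
\end{thm}

The second term of~\eqref{eq:MZ} is $\Theta(T^2\log\log n)$. Part (a) replaces it by $T\kappa$ and also lowers the number of rounds. We next spell out the two extreme choices of parameters.

\subsubsection{Polynomially Small Soundness IOPs}

\begin{thm}\label{thm:small}
Every language in NP has an IOP with the following guarantees.
\begin{itemize}
\item Completeness: perfect.
\item Soundness: $1/n$.
\item Round and query complexity: $O(\log\log n/\log\log\log n)$.
\item Alphabet size: $\poly(n)$.
\item Length: $\poly(n)$, and $n^{1+o(1)}$ for satisfiability of circuits of size $n$.
\end{itemize}
\end{thm}

This improves the query and round complexity of~\cite{ACY} and of~\cite[Theorem 1.3]{MZ} by an unbounded factor.

\subsubsection{Linear Length IOPs with Constantly Many Rounds}

\begin{thm}\label{thm:linear}
For $\F$ as in~\eqref{eq:params} and $\lambda\ge\sqrt{\log n}$, there is an IOP for $\rics$ over the alphabet $\F$ with perfect completeness, round-by-round soundness $2^{-\lambda}$, length $O(n)$, $O(1)$ rounds and $O(\lambda)$ queries.
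\end{thm}

In comparison, \cite[Theorem 1.2]{MZ} uses $O(\log\log n)$ rounds, and attains $O(\lambda)$ queries only for $\lambda\le\log^2n/\log\log n$. This particular setting can plausibly also be reached by amplifying the constant-soundness protocols of~\cite{BCGRS,BCGGRS}. Theorem~\ref{thm:main}(b) says more: for $\lambda\ge\log n$ it gives constantly many rounds and $O(\lambda/\log R)$ queries all the way up to $R=2^{\log^{1-\delta}n}$.

\subsubsection{Logarithmic Security per Query}

For standard soundness and slightly larger $\lambda$, the factor $\kappa$ disappears as well.

\begin{thm}\label{thm:amortized}
For parameters as in~\eqref{eq:params} with $\lambda\ge\log n\cdot(\log\log n)^{26}$, there is an IOP for $\rics$ over the alphabet $\F$ with perfect completeness, soundness $2^{-\lambda}$, length $O(Rn)$, $\poly(\log\log n)$ rounds and $O(\lambda/\log R)$ queries. In particular, length $O(n^2)$ suffices for $O(\lambda/\log n)$ queries.
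\end{thm}

\subsection{Proof Overview}

\subsubsection{Degree Reduction}
Say that a message has \emph{level} $\ell$ if its length is about $2^{2^\ell}$. A standard step~\cite{ALMSS,DFKRS,DHK} encodes the message as a polynomial in about $2^g$ variables and passes to its restriction to a random surface. With $O(1)$ queries, this turns a claim about a message of level $\ell$ into a claim about a message of level $\ell-g$. We call $g$ the \emph{gain}. To keep the length polynomial, the field must have size $n^{O(2^{-g})}$, so the step fails with probability $n^{-\Theta(2^{-g})}$. We call $2^{-g}$ the \emph{price} that the prover pays to break the step.

We need to get from level $\log\log n$ to level $0$. The recursions of~\cite{ACY,MZ} use constant gain, and hence $\log\log n$ steps. With a larger gain there are fewer steps, but the prover needs to break only one of them. Repeating every step $2^g$ times repairs the soundness and loses more than was saved.

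\subsubsection{Networks of Steps}
Our main idea is to let steps fail. We place them on the edges of an acyclic graph. Every vertex concatenates the messages that reach it and passes them on, so a false claim survives as long as \emph{one} good path is unbroken. The level at which that claim travels depends on which edges were broken. Therefore each edge carries several levels side by side, in one oracle, and a single query serves all of them.

For Theorem~\ref{thm:main}(a) we take a path of $J$ edges, each with gain about $\log J$ and price about $1/J$. Over every dyadic interval of length $2^i$ we add a bypass of price about $2^i/J$. To force the claim onto a bypass, the prover must break an edge half as long. The progress lost is thus proportional to the total price paid, and a small constant price destroys at most half of it. So $O(J)$ queries buy a total gain of $\Omega(J\log J)$.

It remains to control the alphabet. A bypass of length $2^i$ already loses $2^i$ units of progress, so it can afford to round progress down to a multiple of $2^i$. It then carries only $O(J/2^i)$ levels, over a field of size $n^{O(2^i/J)}$, and its symbols have $O(\log n)$ bits.

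Theorem~\ref{thm:main}(b) uses a plain path, with the choice of parameters of~\cite{DFKRS}. Theorem~\ref{thm:amortized} uses a depth-robust graph~\cite{EGS,Schnitger}, in which the prover must break a constant fraction of all edges.

\subsubsection{From $\rics$ to Short Messages}
The network protocol has polynomial blow-up, so we apply it only to messages of length $n^{1/60}$. The reduction to such messages combines known tools: the sumcheck protocol~\cite{LFKN} and its version for tensor codes~\cite{Meir}, composition with an inner proof system~\cite{BCGRS,RR}, and anchoring by out-of-domain samples~\cite{DEEP,ACY,MZ}. We include full proofs. The only substantial result that we use as a black box is the line versus point test of~\cite{HKSS}.

\subsection{Discussion}
Our results are asymptotic. The constants are very large, and we do not match the prover efficiency of~\cite{MZ,BMMS,ARR}. We do not know whether Theorem~\ref{thm:amortized} holds with round-by-round soundness.

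The sliding scale conjecture for IOPs remains open, and a better network will not settle it. Suppose that a network with $N$ edges withstands every attack of price less than $b$. The prover can afford to break all edges of price less than $b/N$, and each remaining edge has gain at most $\log(N/b)$. Hence $N\log(N/b)=\Omega(\log\log n)$, which for constant $b$ gives $N=\Omega(\kappa)$.

\section{Preliminaries}

\subsection{The Interactive Oracle Proofs Model}
A \emph{round} consists of a prover message, which is a string over the alphabet, followed by a uniformly random verifier message. Either may be empty. After the last round the verifier queries some symbols and decides. The \emph{length} is the total number of symbols that the prover sends.

The \emph{value} of a partial transcript is the largest acceptance probability that a prover can achieve from it. A protocol has \emph{soundness} $\eps$ if the empty transcript has value at most $\eps$ on every false input. By backward induction, running $r$ copies in parallel with independent coins, and accepting if all of them accept, raises the value to the power $r$.

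\begin{definition}
A protocol has \emph{round-by-round soundness} $\eps$ if the transcripts at the ends of rounds can be labeled doomed or not doomed so that:
\begin{itemize}
\item The empty transcript is doomed exactly when the input is false.
\item A complete transcript is doomed exactly when the verifier rejects it.
\item From a doomed transcript, for every prover message, the next transcript is doomed except with probability $\eps$.
\end{itemize}
\end{definition}

On true inputs we label all incomplete transcripts as not doomed, so only false inputs need discussion. By a union bound, $\rho$ rounds with round-by-round soundness $\eps$ give soundness $\rho\eps$. These notions also apply to \emph{games}, in which acceptance is an arbitrary predicate of the complete transcript.

\subsection{Obtaining Round-by-round Soundness}

\begin{lemma}[see~\cite{CCH}]\label{lem:few}
A $\rho$-round game with soundness $\eps^\rho$ has round-by-round soundness $\eps$.
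\end{lemma}
\begin{proof}
For $i<\rho$, call the transcript after round $i$ doomed if its value is at most $\eps^{\rho-i}$. Whatever the prover sends, the expected value after a round is at most the value before it. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $\Pi$ be a $\rho$-round protocol with soundness $\eps<1/2$. Run $M=\lceil\lambda\rho^2/\eps^2\rceil$ copies of $\Pi$ in parallel. In one more round, let the verifier sample $r=\lceil\lambda/\log(1/(2\eps))\rceil$ copies uniformly and independently, query only these, and accept if they all accept. This protocol has round-by-round soundness $2^{-\lambda}$.
\end{lemma}
\begin{proof}
For $i\le\rho$, call the transcript after round $i$ doomed if the average value of the copies is at most $\eps(1+i/\rho)$. Given the prover's message, the new values are independent and lie in $[0,1]$, and each has expectation at most the corresponding old value. By Hoeffding's inequality, the average grows by more than $\eps/\rho$ with probability at most $e^{-2M\eps^2/\rho^2}\le2^{-\lambda}$. In a doomed transcript after round $\rho$, at most a $2\eps$ fraction of the copies accept. The sample then accepts with probability at most $(2\eps)^r\le2^{-\lambda}$.
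\end{proof}

\subsection{List Decoding and Local Testability}
We use the Johnson bound in the following form.

\begin{lemma}\label{lem:johnson}
If $M$ subsets of a finite set each have density at least $a>0$, and their pairwise intersections have density at most $a^2/2$, then $M\le2/a$.
\end{lemma}
\begin{proof}
Let $X$ count the subsets that contain a random point, so that $\E X\ge Ma$. Then $(\E X)^2\le\E X^2\le\E X+M^2a^2/2\le\E X+(\E X)^2/2$. Hence $\E X\le2$.
\end{proof}

Write $\agr(f,g)$ for the fraction of points on which $f$ and $g$ agree. Write $\agr_D(f)$ for the largest agreement of $f$ with a polynomial of total degree at most $D$. The next result is the multivariate low-degree test of Harsha, Kumar, Saptharishi and Sudan, which builds on~\cite{RS,AS}.

\begin{thm}[\cite{HKSS}]\label{thm:hkss}
There is a constant $c_0\in(0,1]$ such that for every field $\F_Q$, all $m\ge2$ and $D\ge1$, and every $f\colon\F_Q^m\to\F_Q$,
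\[
\E_{\text{affine line }\ell}\left[\agr_D(f|_\ell)\right]\le\agr_D(f)+2(D/Q)^{c_0}.
\]
\end{thm}

Fix $\mu=c_0/20$. For $D\le Q^{1/8}$, let $\List(f)$ be the set of polynomials $P$ of total degree at most $D$ with $\agr(f,P)\ge Q^{-1/8}$. For large $Q$, the Schwartz--Zippel lemma and Lemma~\ref{lem:johnson} give $|\List(f)|\le2Q^{1/8}$.

We need a standard consequence for surfaces through prescribed points (compare~\cite{DFKRS,DHK}). Given distinct $\theta_0,\dots,\theta_{p-1}\in\F_Q$, a curve $\gamma\colon\F_Q\to\F_Q^m$ of degree less than $p$, and $\alpha,\beta\in\F_Q^m$, define
\begin{equation}\label{eq:surface}
\Gamma(\tau_1,\tau_2)=\gamma(\tau_1)+(\alpha+\tau_2\beta)\prod_{i}(\tau_1-\theta_i).
\end{equation}
Call a polynomial $\psi(\tau_1,\tau_2)$ \emph{local} if it has degree at most $pD$ in $\tau_1$ and at most $D$ in $\tau_2$. If $P$ has total degree at most $D$, then $P\circ\Gamma$ is local.

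\begin{lemma}\label{lem:surface}
Let $Q$ exceed a suitable absolute constant, and let $p\le D\le Q^{1/8}$. Fix $f\colon\F_Q^m\to\F_Q$ and $\gamma$. Except with probability $Q^{-\mu}$ over uniform $\alpha,\beta$, every local $\psi$ with $\agr(\psi,f\circ\Gamma)>Q^{-\mu}$ equals $P\circ\Gamma$ for some $P\in\List(f)$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:surface}.
\end{proof}

\section{Degree Reduction along a Network}\label{sec:network}

In this section we turn any network into a protocol for proving linear claims about a committed string. Throughout, $k$ is a sufficiently large integer and $s=2^{2^k}$.

\subsection{Networks}

\begin{definition}
A \emph{network of height $k$} is a directed acyclic multigraph with a \emph{source}, which has no incoming edges, and a \emph{sink}, which has no outgoing edges. Every edge $e$ has an integer \emph{gain} $g_e\in[1,k/2]$ and a nonempty set $\Lambda_e$ of integers that are at most $k$, called its \emph{levels}. Edges leaving the source have $g_e=1$ and $\Lambda_e=\{k\}$. We set $\price(e)=2^{-g_e}$.

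A \emph{track} is a pair $(e,\ell)$ with $\ell\in\Lambda_e$, and we require that there be at most $2^k$ tracks. The track $(e,\ell)$ \emph{feeds} the track $(e',\ell')$ if $e'$ starts where $e$ ends and $\ell-g_e\le\ell'$. It \emph{feeds the sink} if $e$ ends at the sink and $\ell-g_e\le0$. A \emph{route} is a sequence of tracks, each feeding the next, such that the first lies on an edge leaving the source and the last feeds the sink.
\end{definition}

We measure a network by its number of edges $N$, its largest gain $g$, and the following parameters.
\begin{itemize}
\item \textbf{Width:} $W=\max_e|\Lambda_e|\cdot\price(e)$.
\item \textbf{Fan-in:} $\Delta$ is the largest number of tracks that enter a single vertex.
\item \textbf{Resilience:} the network has resilience $b$ if every set of edges of total price less than $b$ is avoided by some route.
\end{itemize}

\begin{thm}\label{thm:network}
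Fix a network of height $k$ and resilience $b$. There is an encoding $\Com$ of strings in $\F_2^s$ by oracles of length $s^{20}$. Every oracle $F_0$ of this format determines a list $\Lc(F_0)\subseteq\F_2^s$ of size at most $2\sqrt s$, and there is a protocol \texttt{Open} with the following guarantees.
\begin{itemize}
\item \textbf{Input:} an oracle $F_0$ and a \emph{claim}, which is a system of (inhomogeneous) linear equations over $\F_2$ in $s$ unknowns. Until the interaction ends, the verifier needs to know only the number of equations.
\item \textbf{Completeness:} if $F_0=\Com(u)$ and $u$ satisfies the claim, then the honest prover is always accepted.
\item \textbf{Soundness:} call the claim \emph{false} if no member of $\Lc(F_0)$ satisfies it. A false claim is accepted with probability at most $2s^{-2\mu b}$.
\item \textbf{Round complexity:} $O(N)$.
\item \textbf{Query complexity:} at most $3N$ symbols of at most $8W\log s$ bits each, including the symbols of $F_0$, and a final message of $O(\Delta^2\,64^{g}\log s)$ bits.
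\item \textbf{Length:} $O(Ns^{20})$ such symbols.
\end{itemize}
\end{thm}

\subsection{Parameters and Encoding}
Let $\K$ be the field of size $s^{8/2^g}$. To each edge $e$ we assign the extension $\K_e$ of $\K$ of degree $w_e=2^{g-g_e}$, and we set
\[
Q_e=|\K_e|=s^{8\,\price(e)},\qquad m_e=2^{g_e+1}\ge4,\qquad p_e=2m_e+1.
\]
Since $Q_e\ge2^{2^{k/2}}$, any quantity that is $2^{O(k)}$ is smaller than any fixed positive power of $Q_e$. We use this freely.

Put $\Theta=800\,\Delta\,8^g=2^{O(k)}$, and let the \emph{capacity} of level $\ell$ be $S_\ell=\Theta^2\cdot2^{2^\ell}$. For a track $t=(e,\ell)$ set
\[
h_t=\lceil S_\ell^{1/m_e}\rceil\ge2,\qquad D_t=2m_eh_t.
\]
We drop subscripts when the track is clear. Since $\ell\le k$, we have $S_\ell^{1/m}\le\Theta^{1/2}Q^{1/16}$, and therefore $p\le D\le Q^{1/8}$.

Each track $t=(e,\ell)$ has a \emph{message} $u_t$, which is a vector over $\K$ of a fixed length at most $S_\ell$. It also has an \emph{output}, which is a pair of local polynomials over $\K_e$, written as a vector over $\K$. Using $D\le4mS_\ell^{1/m}$ and $wm^3\le8\cdot8^g$, the output has length
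\[
2w(pD+1)(D+1)\le100\,wm^3S_\ell^{2/m}\le\frac{\Theta}{\Delta}\cdot\Theta^{4/m}\,2^{2^{\ell-g_e}}\le\frac{S_{\ell-g_e}}{\Delta}.
\]
The message of a track leaving the source is the committed string $u$. The message of any other track is the concatenation of the outputs of the tracks that feed it. By the last display, it fits within the capacity. Likewise, the \emph{sink message} is the concatenation of the outputs of the tracks that feed the sink, and it has length at most $S_0=2\Theta^2$.

Index the coordinates of $u_t$ by distinct exponent vectors $j\in\{0,\dots,h-1\}^m$, and let
\[
P_t(X,Y)=\sum_j(u_t)_jX^j,\qquad X=(X_1,\dots,X_m).
\]
The extra variable $Y$ is unused here. For any polynomial $P(X,Y)$, let $\coef(P)$ be the vector of coefficients of these monomials $X^j$ in $P(X,0)$.

The honest oracle of an edge $e$ is the table $F_e\colon\K_e^{m+1}\to\K_e^{\Lambda_e}$ whose components are the polynomials $P_t$ for the tracks $t$ on $e$. It has $Q^{m+1}\le s^{20}$ symbols, each of $|\Lambda_e|\log Q_e\le8W\log s$ bits. All edges leaving the source have the same oracle, which we take to be $\Com(u)$.

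\subsection{A Polynomial Identity for Linear Claims}
Fix a track on an edge $e$. Let $\omega$ generate the multiplicative group of $\K_e$, and fix distinct $y_1,\dots,y_m\in\K_e$. Let $\sigma_i$ be the map that multiplies the $i$th coordinate of $X$ by $\omega$, and let $\bh=(h-1,\dots,h-1)$. For a linear equation $\ip{a}{u_t}=c$ over $\K_e$, put $\bar a(X)=\sum_ja_jX^{\bh-j}$ and consider the identity
\begin{equation}\label{eq:identity}
\bar a(X)P(X,0)-cX^{\bh}=\sum_{i=1}^m\left(\Phi(\sigma_iX,y_i)-\omega^{h-1}\Phi(X,y_i)\right).
\end{equation}

\begin{lemma}\label{lem:identity}
If polynomials $P,\Phi$ satisfy~\eqref{eq:identity}, then $\ip{a}{\coef(P)}=c$. Conversely, if $\ip{a}{u_t}=c$, then some $\Phi_t$ of total degree at most $D$ satisfies~\eqref{eq:identity} with $P=P_t$.
\end{lemma}
\begin{proof}
The coefficient of $X^{\bh}$ on the left is $\ip{a}{\coef(P)}-c$. The $i$th summand on the right is obtained from $\Phi(X,y_i)$ by multiplying each monomial $X^j$ by $\omega^{j_i}-\omega^{h-1}$. So the coefficient of $X^{\bh}$ on the right is zero, which proves the first statement.

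For the converse, the left side has individual degrees at most $2h-2<Q-1$ and no $X^{\bh}$ term. Each of its monomials $X^j$ therefore has an index $i$ with $\omega^{j_i}\ne\omega^{h-1}$. Divide that term by $\omega^{j_i}-\omega^{h-1}$ and place it in a polynomial $\Phi^{(i)}(X)$. Then interpolate in $Y$ so that $\Phi_t(X,y_i)=\Phi^{(i)}(X)$ for all $i$. The total degree is at most $m(2h-2)+m-1\le D$.
\end{proof}

Checking~\eqref{eq:identity} at a point $x\in\K_e^m$ involves the $p$ points
\[
z_0=(x,0),\qquad z_i=(\sigma_ix,y_i),\qquad z_{m+i}=(x,y_i)\qquad(1\le i\le m).
\]
These points are the same for all tracks on $e$, which is what allows the tracks to share their queries. Fix distinct $\theta_0,\dots,\theta_{2m}\in\K_e$. Given $x$ and $\alpha,\beta\in\K_e^{m+1}$, let $\gamma$ be the curve of degree less than $p$ with $\gamma(\theta_i)=z_i$, and let $\Gamma_e$ be the surface~\eqref{eq:surface}. For $\psi=P\circ\Gamma_e$ and $\phi=\Phi\circ\Gamma_e$, identity~\eqref{eq:identity} at the point $x$ reads
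\begin{equation}\label{eq:test}
\bar a(x)\psi(\theta_0,0)-cx^{\bh}=\sum_{i=1}^m\left(\phi(\theta_i,0)-\omega^{h-1}\phi(\theta_{m+i},0)\right).
\end{equation}

\subsection{The Protocol \texttt{Open}}
Every track receives a \emph{claim}, which is a system of linear equations over $\K$ in the coordinates of its message. Tracks leaving the source receive the input claim, and their edges have $F_e=F_0$. The other vertices $v$ are processed in topological order as follows. Here $e$ ranges over the edges entering $v$ and $t$ over their tracks, while $e'$ ranges over the edges leaving $v$ and $t'$ over their tracks. We write $F_t$ and $G_t$ for the components of $F_e$ and $G_e$.

\begin{enumerate}
\item \textbf{V:} For each $t$, send uniform coefficients from $\K_e$, one for each equation in the claim of $t$. Let $\ip{a_t}{u_t}=c_t$ be the resulting combination of these equations.
\item \textbf{P:} For each $e$, send $G_e\colon\K_e^{m+1}\to\K_e^{\Lambda_e}$. In the honest case, $G_t$ is the polynomial $\Phi_t$ from Lemma~\ref{lem:identity}.
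\item \textbf{V:} For each $e$, send uniform $x_e,\alpha_e,\beta_e$. These define $\Gamma_e$.
\item \textbf{P:} For each $e'$, send the oracle $F_{e'}$. If $v$ is the sink, send the sink message instead. In the honest case, the output of $t$ is $(P_t\circ\Gamma_e,\Phi_t\circ\Gamma_e)$.
\item \textbf{V:} For each $t'$, send a uniform vector $\zeta_{t'}$ over $\K_{e'}$ of the same length as $u_{t'}$.
\item \textbf{P:} For each $e'$, send one symbol that holds a value $\eta_{t'}\in\K_{e'}$ for each of its tracks. In the honest case, $\eta_{t'}=\ip{\zeta_{t'}}{u_{t'}}$.
\item \textbf{V:} For each $e$, send a uniform point $\tau_e\in\K_e^2$.
\end{enumerate}

The claim of $t'$ consists of the \emph{anchor equation} $\ip{\zeta_{t'}}{u_{t'}}=\eta_{t'}$, together with three equations for each track $t$ that feeds $t'$. These concern the block $(\psi,\phi)$ of $u_{t'}$ that is reserved for the output of $t$. They are equation~\eqref{eq:test}, with $a_t,c_t,x_e$, and
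\begin{equation}\label{eq:spot}
\psi(\tau_e)=F_t(\Gamma_e(\tau_e)),\qquad\phi(\tau_e)=G_t(\Gamma_e(\tau_e)).
\end{equation}
Each of these is a $\K$-linear equation with values in an extension of $\K$. We expand it into a number of equations over $\K$ that is known in advance. The sink receives a claim in the same way, without an anchor equation.

When the interaction ends, the verifier reads $F_e(\Gamma_e(\tau_e))$, $G_e(\Gamma_e(\tau_e))$ and the anchor symbol (if any) of every edge. From these it computes all claims in topological order. It then reads the sink message, and accepts if that message satisfies the claim of the sink.

By induction and Lemma~\ref{lem:identity}, every honest message satisfies its claim, which gives completeness. The bounds on rounds, queries and length are immediate from the description.

\subsection{Soundness for Theorem~\ref{thm:network}}
Fix a $\K$-linear projection $\pi_e$ from $\K_e$ onto $\K$, and an $\F_2$-linear projection $\pi$ from $\K$ onto $\F_2$. Apply them to vectors coordinatewise. If a vector satisfies a linear system whose coefficients and constants lie in the smaller field, then so does its projection.

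The \emph{candidates} of a track $t$ on $e$ are the vectors $\pi_e(\coef(P))$ for $P\in\List(F_t)$, where lists are taken with degree bound $D_t$. Call $t$ \emph{false} if none of its candidates satisfies its claim. We define $\Lc(F_0)$ as the image under $\pi$ of the candidates of a source track. Such a track has $Q=s^4$, so $|\Lc(F_0)|\le2\sqrt s$.

Assume that the input claim is false, so that all source tracks are false. Fix a deterministic prover.

Call a pair $(\psi,\phi)$ \emph{proposed} for $t$ if it is the block reserved for $t$ in one of the following vectors: the sink message, or the unique candidate of a track fed by $t$ that satisfies the anchor equation of that track. (A track with no such candidate, or with several, proposes nothing.) At most $2^k$ pairs are proposed for $t$, and they are determined before Step 7.

We say that an edge $e$ \emph{fails} if one of the following occurs for some track $t$ on $e$.
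\begin{enumerate}
\item[(F1)] In Step 5 at the tail of $e$ (when this is not the source), two distinct candidates of $t$ have the same inner product with $\zeta_t$.
\item[(F2)] In Step 1 at the head of $e$, the track $t$ is false, yet $\ip{a_t}{\coef(P)}=c_t$ for some $P\in\List(F_t)$.
\item[(F3)] In Step 3 at the head of $e$, the conclusion of Lemma~\ref{lem:surface} fails for $F_t$ or $G_t$, or some pair in $\List(F_t)\times\List(G_t)$ satisfies~\eqref{eq:identity} at $x_e$ but not identically.
\item[(F4)] In Step 7 at the head of $e$, a pair proposed for $t$ satisfies~\eqref{eq:spot}, although it does so for at most a $Q_e^{-\mu}$ fraction of the choices of $\tau_e$.
\end{enumerate}

\begin{claim}\label{cl:indep}
For every set $\mathcal X$ of edges, all edges of $\mathcal X$ fail with probability at most $\prod_{e\in\mathcal X}Q_e^{-\mu/2}$.
\end{claim}
\begin{proof}
Each of the four events is determined by the transcript before the stated step and by the coins tossed for $e$ in that step. Condition on that transcript and fix one track.
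\begin{itemize}
\item (F1) has probability at most $(2Q^{1/8})^2/Q$.
\item If $t$ is false and $P\in\List(F_t)$, then $\coef(P)$ violates an equation of the claim, because its projection does. So (F2) has probability at most $2Q^{1/8}/Q$.
\item Both sides of~\eqref{eq:identity} have degree at most $2D$. So (F3) has probability at most $2Q^{-\mu}+(2Q^{1/8})^2\cdot2D/Q$.
\item (F4) has probability at most $2^kQ^{-\mu}$.
\end{itemize}
Summing over at most $2^k$ tracks, each event has conditional probability at most $Q_e^{-\mu/2}/4$.

Coins tossed for different edges in the same step are independent. Hence, for any choice of one event per edge of $\mathcal X$, the chosen events all occur with probability at most the product of these bounds. A union bound over the $4^{|\mathcal X|}$ choices finishes the proof.
\end{proof}

\begin{claim}\label{cl:propagate}
Let $t$ be a false track on an edge $e$ that does not fail. If $t$ feeds a track $t'$ on an edge that does not fail, then $t'$ is false. If $t$ feeds the sink, then the verifier rejects.
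\end{claim}
\begin{proof}
Suppose that a candidate of $t'$ satisfies the claim of $t'$. Since (F1) does not occur for $t'$, it is the only candidate that satisfies the anchor equation. Its block $(\psi,\phi)$ for $t$ is therefore a proposed pair, and this pair satisfies~\eqref{eq:test} and~\eqref{eq:spot}. If instead $t$ feeds the sink and the verifier accepts, the sink message supplies such a pair.

Since (F4) does not occur for $e$, both $\agr(\psi,F_t\circ\Gamma_e)$ and $\agr(\phi,G_t\circ\Gamma_e)$ exceed $Q_e^{-\mu}$. Since (F3) does not occur, we have $\psi=P\circ\Gamma_e$ and $\phi=\Phi\circ\Gamma_e$ for some $P\in\List(F_t)$ and $\Phi\in\List(G_t)$. By~\eqref{eq:test}, the pair $(P,\Phi)$ satisfies~\eqref{eq:identity} at $x_e$. Again by (F3), it satisfies~\eqref{eq:identity} identically. Lemma~\ref{lem:identity} now gives $\ip{a_t}{\coef(P)}=c_t$. This is event (F2) for $e$, a contradiction.
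\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Only soundness remains. If the failed edges have total price less than $b$, then some route avoids them. By Claim~\ref{cl:propagate}, every track of this route is false and the verifier rejects. Since $Q_e^{-\mu/2}=s^{-4\mu\,\price(e)}$, Claim~\ref{cl:indep} bounds the acceptance probability by
\[
\sum_{\mathcal X:\ \price(\mathcal X)\ge b}s^{-4\mu\,\price(\mathcal X)}
\le s^{-2\mu b}\prod_e\left(1+s^{-2\mu\,\price(e)}\right)
\le s^{-2\mu b}\left(1+2^{-2\mu2^{k/2}}\right)^{2^k}\le2s^{-2\mu b}.\qedhere
\]
\end{proof}

\section{Three Networks}\label{sec:three}

\subsection{A Path}

\begin{lemma}\label{lem:path}
For every integer $1\le g\le k/2$, there is a network of height $k$ with largest gain $g$, $N=1+\lceil k/g\rceil$, $W=1/2$, $\Delta=1$ and resilience $2^{-g}$.
\end{lemma}
\begin{proof}
Take a path that begins with a source edge. Give the remaining edges gain $g$ and the single levels $k,k-g,k-2g,\dots$, in this order. The whole path is a route, and the only set of price less than $2^{-g}$ is the empty set.
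\end{proof}

\subsection{A Path with Weighted Bypasses}
The next network is the key to Theorem~\ref{thm:main}(a). Its underlying graph is that of a perfectly balanced skip list~\cite{Pugh}.

\begin{lemma}\label{lem:skip}
There is a network of height $k$ with $N=O(k/\log k)$, $W\le1$, $\Delta^2\,64^g=O(k^{4/5})$ and resilience $1/16$.
\end{lemma}
\begin{proof}
Let $j=\lfloor(\log k)/10\rfloor$ and $J=2^j$. A \emph{block with entry level $\ell_0$} has vertices $0,\dots,J$. For each $0\le i\le j$ and each dyadic interval $I=[a2^i,(a+1)2^i]\subseteq[0,J]$, it has an edge $e_I$ from the left end of $I$ to the right end. This edge has gain $j+1-i$, and hence price $|I|/(2J)$, where $|I|=2^i$. Its levels are
\[
\Lambda_{e_I}=\left\{\ell_0-(j+1)\nu\ :\ 0\le\nu\le J,\ \ |I|\text{ divides }\nu\right\}.
\]
The network consists of a source edge followed by $\lceil2k/((j+1)J)\rceil$ blocks in series. The first block has entry level $k$, and each entry level is $(j+1)J/2$ below the previous one. The last vertex is the sink.

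\paragraph{Parameters.} A block has $2J-1$ edges, so $N=O(k/j+J)=O(k/\log k)$. We have $|\Lambda_{e_I}|=J/|I|+1\le2J/|I|$, so $W\le1$. At most one edge of each length enters a vertex, so $\Delta\le4J$. Finally $2^g=2J$, so $\Delta^2\,64^g=O(J^8)=O(k^{4/5})$.

\paragraph{Choosing a path.} Let $\mathcal X$ be a set of edges of total price less than $1/16$. The source edge and the edge $e_{[0,J]}$ of each block have price $1/2$, so they are not in $\mathcal X$.

We cross each block by the following recursive rule, starting from $I=[0,J]$ and applying it only when $e_I\notin\mathcal X$. If $|I|=1$, use $e_I$. If $|I|>1$ and neither half of $I$ has its edge in $\mathcal X$, cross the two halves recursively. Otherwise use $e_I$, and call it a \emph{bypass}.

The resulting path avoids $\mathcal X$. Each bypass $e_I$ can be charged to an edge of $\mathcal X$ that spans half of $I$ and has price $|I|/(4J)$. The bypassed intervals do not overlap, so no edge is charged twice. Hence, in each block,
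\[
\sum_{\text{bypasses }e_I}|I|\le4J\cdot\price(\mathcal X)\le J/4.
\]

\paragraph{Choosing the tracks.} Say that a partial route has \emph{progress} $\nu$ in a block if its last track $(e,\ell)$ satisfies $\ell-g_e\le\ell_0-(j+1)\nu$. Suppose that we enter a block with progress $0$, as we do for the first block.

On a unit edge, take the track of level $\ell_0-(j+1)\nu$. The gain is $j+1$, so the progress becomes $\nu+1$. On a bypass $e_I$, round $\nu$ down to a multiple $\nu'$ of $|I|$ and take the track of level $\ell_0-(j+1)\nu'$. This leaves progress $\nu'\ge\nu-|I|$. In both cases the previous track feeds the chosen one, and the progress stays in $[0,J]$.

The path has at least $3J/4$ unit edges in the block, and its bypasses lose at most $J/4$. So we leave with progress at least $J/2$, which is progress $0$ in the next block. After the last block we have $\ell-g_e\le0$, so the last track feeds the sink.
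\end{proof}

\subsection{A Depth-Robust Graph}
Multi-scale graphs of the following kind go back to~\cite{EGS,Schnitger}, and a similar one appears in~\cite{GMR}. We do not optimize the size.

\begin{lemma}\label{lem:dense}
There is a network of height $k$ with $g=1$, $N\le k^{12}$, $W\le k$, $\Delta\le k^{13}$ and resilience $N/80$.
\end{lemma}
\begin{proof}
Let $r=\lceil8\ln k\rceil$ and $K=2^r$. The inner vertices are the strings in $\{0,1\}^r$, in lexicographic order. If $u<v$ have a longest common prefix of length $i$, put $2^i$ parallel \emph{inner edges} from $u$ to $v$. Each $i\in\{0,\dots,r-1\}$ contributes $K^2/4$ edges. So there are $N_0=rK^2/4$ inner edges, and each inner vertex touches $rK/2$ of them.

Add $rK/2$ parallel edges from the source to each inner vertex, and $rK/2$ from each inner vertex to the sink. Then $N=5N_0\le k^{12}$. All gains are $1$, and every edge that does not leave the source has the levels $\{1,\dots,k\}$. The bounds on $W$ and $\Delta$ follow.

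We first show that every map $\chi\colon\{0,1\}^r\to\{0,\dots,k-1\}$ has $\chi(u)\ge\chi(v)$ on at least $N_0/8$ inner edges $(u,v)$. A uniform inner edge is obtained by choosing $i$ and a prefix $w\in\{0,1\}^i$ uniformly, and then independent uniform extensions $u$ of $w0$ and $v$ of $w1$. Let $d_w$ be the total variation distance between the laws of $\chi(u)$ and $\chi(v)$ given $w$. For a uniform vertex $V$, the chain rule for mutual information (in nats) and Pinsker's inequality give
\[
\ln k\ge\sum_{i=0}^{r-1}I\big(\chi(V);V_{i+1}\mid V_1,\dots,V_i\big)\ge\frac r2\,\E[d_w^2].
\]
Hence $\E[d_w]\le1/2$. The two laws have a common part of mass $1-d_w$. With probability $(1-d_w)^2$ both samples come from this part, and then $\chi(u)\ge\chi(v)$ with probability at least $1/2$ by symmetry. So $\Pr[\chi(u)\ge\chi(v)]\ge\E[(1-d_w)^2]/2\ge1/8$.

Now let $\mathcal X$ have price less than $N/80$, that is, $|\mathcal X|<N_0/8$. Call an inner vertex \emph{cut} if $\mathcal X$ contains all its edges from the source, or all its edges to the sink. Delete the inner edges that lie in $\mathcal X$ or touch a cut vertex. A cut vertex accounts for $rK/2$ non-inner edges of $\mathcal X$ and touches $rK/2$ inner edges. So fewer than $N_0/8$ inner edges are deleted.

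Let $\chi(v)$ be the length of the longest remaining inner path that ends at $v$. Then $\chi$ increases along every remaining edge, so by the previous argument it must reach the value $k$. This gives a path of $k$ inner edges outside $\mathcal X$ whose endpoints are not cut. Use the levels $k,k-1,\dots,1$ along it, and attach a source edge and a sink edge (at level $1$) from outside $\mathcal X$. The result is a route that avoids $\mathcal X$.
\end{proof}

\section{IOP for $\rics$}\label{sec:rics}

We first construct an IOP in which all but one of the prover's messages are short. We then compile it using Theorem~\ref{thm:network}.

Let $d=200$. By padding the instance with zeros, which costs a constant factor, we may assume that $n=H^d$ with $H$ a power of two. Set
\[
\eps=\frac1{2d}R^{-1/(d(3d+4))},\qquad L=\left\lceil H(2/\eps)^{3d+4}\right\rceil,\qquad \ell=\left\lfloor(2/\eps)^d\right\rfloor.
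\]
Then $L^d=O(Rn)$ and $L=O(n^{1/100})$, so we can fix distinct $x_1,\dots,x_L\in\F$. Let $\F'$ be an extension of $\F$ of constant degree, to be chosen later.

\subsection{A Proximity Generator for Lists}
For a vector space $V$ over $\F'$, identify $Z\in V^H$ with the polynomial $Z(X)=\sum_{i<H}Z_iX^i$. Say that $Z$ is \emph{$\gamma$-close} to sets $\Omega_1,\dots,\Omega_L\subseteq V$ if $Z(x_j)\in\Omega_j$ for at least $\gamma L$ indices $j$.

Suppose that each $\Omega_j$ has at most $\ell'$ elements. Apply Lemma~\ref{lem:johnson} in the disjoint union of the $\Omega_j$, padded to size $\ell'L$. This shows that
\begin{equation}\label{eq:recover}
\text{if }H/L\le\gamma^2/(2\ell'),\text{ then at most }2\ell'/\gamma\text{ polynomials are $\gamma$-close.}
\end{equation}
Our choice of $L$ allows any $\ell'\le\ell$ and any $\gamma\ge\eps^2/(2\ell)$ in~\eqref{eq:recover}.

The next lemma is a list version of mutual correlated agreement~\cite{WHIR}. Its proof is the double application of the Johnson bound from~\cite{BKS}. For $r\in\F'$, define $\varphi_r\colon V\times V\to V$ by $\varphi_r(v_0,v_1)=v_0+rv_1$, and apply it to polynomials coefficientwise.

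\begin{lemma}\label{lem:fold}
Let $\Omega_1,\dots,\Omega_L\subseteq V\times V$ each have at most $\ell$ elements. For all but $5L^2$ values $r\in\F'$, every polynomial that is $\eps$-close to $(\varphi_r(\Omega_j))_j$ equals $\varphi_r(Z)$ for some $Z$ that is $\eps$-close to $(\Omega_j)_j$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:fold}.
\end{proof}

\subsection{An IOP with Short Messages}

\begin{lemma}\label{lem:outer}
For every $\lambda'=O(\lambda)$, there is a protocol for $\rics$ with the following guarantees.
\begin{itemize}
\item \textbf{Messages:} one oracle $f$ of $O(Rn)$ symbols of $\F$, three elements of $\F'$, and $3d$ \emph{short messages}. Each short message is a vector over $\F'$ of $O(n^{3/200})$ bits.
\item \textbf{Decision:} the verifier reads the three elements and $O(1+\lambda/\log R)$ symbols of $f$. From these and its coins it computes a system of linear equations over $\F'$. It accepts if the short messages satisfy this system.
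\item \textbf{Completeness:} perfect.
\item \textbf{Soundness:} $2^{-\lambda'}+n^{O(1)}/|\F'|$, where the exponent is an absolute constant.
\item \textbf{Round complexity:} an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{tensor challenge} is a vector $\bigotimes_{a=1}^{\log H}(1,r_a)\in\F'^H$, where the $r_a\in\F'$ are uniform and independent.

\paragraph{The subroutine \texttt{Sum}.} This form of sumcheck handles a statement $\ip{a}{z}=y_0$ with $a,z\in\F'^{H^d}$. For $i=1,\dots,d$, view the current $a$ and $z$ as $H\times H^{d-i}$ matrices.
\begin{itemize}
\item The prover sends a short message $U_i\in\F'^{H\times H}$, which in the honest case is $az^{\top}$. We require that its trace be $y_{i-1}$.
\item The verifier sends tensor challenges $\bs_i,\br_i$. We replace $a$ by $\bs_i^\top a$ and $z$ by $\br_i^\top z$, and set $y_i=\bs_i^\top U_i\br_i$.
\end{itemize}
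In terms of the original vectors, the final statement is $\ip{\bs}{a}\ip{\br}{z}=y_d$, where $\bs=\bigotimes_i\bs_i$ and $\br=\bigotimes_i\br_i$.

If the current statement is wrong and the trace requirement holds, then $U_i\ne az^\top$. In that case $\bs_i^\top(U_i-az^\top)\br_i$ is a nonzero polynomial of degree at most $2\log H$ in the coins. So for fixed $a$ and $z$, except with probability $2\log n/|\F'|$, a wrong initial statement leads to a violated requirement or a wrong final statement.

\paragraph{The protocol.}
\begin{enumerate}
\item \textbf{P:} Send $f\colon[L]^d\to\F$. In the honest case the witness $z$ is indexed by $\{0,\dots,H-1\}^d$, and $f(j_1,\dots,j_d)=\sum_iz_i\,x_{j_1}^{i_1}\cdots x_{j_d}^{i_d}$.
\item \textbf{V:} Send uniform $\theta\in\F'^n$ and $\theta_0\in\F'$. Put $M=A^\top\mathrm{diag}(\theta)B$ and $c=\theta_0e_1-C^\top\theta$, where $e_1$ is the first unit vector. Then
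\[
\ip{Mz+c}{z}-\theta_0=\sum_i\theta_i\big((Az)_i(Bz)_i-(Cz)_i\big)+\theta_0(z_1-1).
\]
\item \textbf{P+V:} Run \texttt{Sum} on $\ip{Mz+c}{z}=\theta_0$, with challenges $\bs',\br'$. The prover then sends $y'$ and $y''$, which in the honest case are $\ip{\bs'}{Mz+c}$ and $\ip{\br'}{z}$. We require $y_d=y'y''$.
\item \textbf{P+V:} The verifier sends a uniform $\theta'\in\F'$. Put $a'=M^\top\bs'+\theta'\br'$. Run \texttt{Sum} on $\ip{a'}{z}=y'-\ip{\bs'}{c}+\theta'y''$, with fresh challenges $\bs,\br$. The prover then sends $y^*$, which in the honest case is $\ip{\br}{z}$. We require that the final value $y_d$ of this run be $\ip{\bs}{a'}\,y^*$.
\item \textbf{P+V:} Run $q=\lceil\lambda'/\log(1/(d\eps))\rceil$ copies of the following in parallel, with independent coins. Set $v_0=y^*$. For $i=1,\dots,d$:
\begin{itemize}
\item The prover sends $g_i\in\F'^H$. We require $\ip{\br_i}{g_i}=v_{i-1}$.
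\item The verifier sends a uniform $j_i\in[L]$, and we set $v_i=g_i(x_{j_i})$.
\end{itemize}
Finally, we require $v_d=f(j_1,\dots,j_d)$. For each $i$, the $q$ vectors $g_i$ together form one short message.
\end{enumerate}
The honest $g_i$ is obtained from $z$ by evaluating its first $i-1$ indices at $x_{j_1},\dots,x_{j_{i-1}}$ and contracting its last $d-i$ indices with $\br_{i+1}\otimes\dots\otimes\br_d$. With these messages, all requirements hold for a satisfying $z$.

Every requirement is a linear equation in the short messages. We have $q=O(1+\lambda/\log R)$. Each of $H$, $q$ and $\log|\F'|$ is $O(n^{1/200})$, so each short message has $O(n^{3/200})$ bits.

\paragraph{Lists.} Fix an unsatisfiable instance and an oracle $f$. For each prefix $p\in[L]^i$ we define a set $\Lc_p\subseteq\F'^{H^{d-i}}$. If $i=d$, let $\Lc_p=\{f(p)\}$. If $i<d$, let $\Lc_p$ consist of all $Z\in(\F'^{H^{d-i-1}})^H$ that are $\eps$-close to $(\Lc_{pj})_{j\in[L]}$.

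By~\eqref{eq:recover} and induction, $|\Lc_p|\le(2/\eps)^{d-i}$. Since $\eps L\ge H$, induction and interpolation also show that all these vectors have entries in $\F$. In particular, every $z\in\Lc_\emptyset$ is an assignment over $\F$, and so it violates the instance.

For $p\in[L]^i$, put $Y_p=\{\ip{\br_{i+1}\otimes\dots\otimes\br_d}{Z}:Z\in\Lc_p\}$. When $i=d$ this is $\{f(p)\}$.

\paragraph{Steps 2 to 4.} Fix $z\in\Lc_\emptyset$. The statement about $z$ at the start of Step 3 is wrong, except with probability $1/|\F'|$. Then, except with probability $2\log n/|\F'|$, a requirement is violated or one of $y',y''$ is wrong for $z$. In the latter case the statement at the start of Step 4 is wrong, except with probability $1/|\F'|$. A second application of the guarantee of \texttt{Sum} gives a violated requirement or $y^*\ne\ip{\br}{z}$.

We take a union bound over the at most $\ell\le L$ choices of $z$. Except with probability $n^{O(1)}/|\F'|$, either a requirement is violated or $y^*\notin Y_\emptyset$.

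\paragraph{Step 5.} Fix $p\in[L]^{i-1}$, where $1\le i\le d$. Contraction with $\br_{i+1}\otimes\dots\otimes\br_d$ is a composition of at most $\log n$ maps of the form $\varphi_r$. Their coins $r$ are uniform, and independent of each other and of $f$. Apply Lemma~\ref{lem:fold} to these maps one at a time, and take a union bound over all prefixes. Except with probability $n^{O(1)}/|\F'|$, the following holds for all $i$ and $p$:
\begin{quote}
every $g\in\F'^H$ that is $\eps$-close to $(Y_{pj})_j$ is the contraction of a member of $\Lc_p$, and hence satisfies $\ip{\br_i}{g}\in Y_p$.
\end{quote}

Assume this, and assume $y^*\notin Y_\emptyset$. Consider one copy in round $i$, and let $p=(j_1,\dots,j_{i-1})$. If $v_{i-1}\notin Y_p$ and $g_i$ meets its requirement, then $g_i$ is not $\eps$-close to $(Y_{pj})_j$. So $v_i\in Y_{pj_i}$ with probability less than $\eps$. The last requirement says that $v_d\in Y_{(j_1,\dots,j_d)}$, so a copy that meets all its requirements must get this lucky in one of its $d$ rounds. Thus one copy has value at most $d\eps$, and all $q$ copies pass with probability at most $(d\eps)^q\le2^{-\lambda'}$.
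\end{proof}

\subsection{Compiling the Short Messages}
Let $k$ be the least integer with $s=2^{2^k}\ge n^{1/60}$. Then $s<n^{1/30}$ and $\log\log n-O(1)\le k\le\log\log n$. Every short message fits in $s$ bits, and we read strings in $\F_2^s$ as short messages through a fixed $\F_2$-linear map. Fix a network of height $k$, and let $\Com$ be its encoding.

\paragraph{Commitment phase.} Run the protocol of Lemma~\ref{lem:outer} with two changes.
\begin{enumerate}
\item In place of the $i$th short message $u_i$, the prover sends an oracle $F^{(i)}$, which in the honest case is $\Com(u_i)$. Before the protocol continues, the verifier sends a uniform vector $\zeta_i$ over $\F'$. The prover answers with $\eta_i\in\F'$, which in the honest case is $\ip{\zeta_i}{u_i}$.
\item At the end, the verifier sends uniform coefficients from $\F'$, one for each required equation. These combine the system into a single equation $\sum_i\ip{a_i}{u_i}=c$. The prover answers with $c_1,\dots,c_{3d}\in\F'$, which in the honest case are the values $\ip{a_i}{u_i}$.
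\end{enumerate}
The \emph{$i$th claim} is the pair of equations $\ip{\zeta_i}{u}=\eta_i$ and $\ip{a_i}{u}=c_i$ for the oracle $F^{(i)}$. Since $\F'$ has characteristic $2$, this is a linear system over $\F_2$. The verifier can compute all claims, and $c$, using $O(1+\lambda/\log R)$ queries.

We regard this phase as a game. The prover \emph{wins} if $\sum_ic_i=c$ and none of the $3d$ claims is false. Let $\rho_0$ be the number of rounds of this game, an absolute constant.

\begin{lemma}\label{lem:commit}
For a suitable choice of $\lambda'$ and $\F'$, the prover wins the commitment phase on an unsatisfiable instance with probability at most $2^{-\rho_0\lambda}$.
\end{lemma}
\begin{proof}
Each list $\Lc(F^{(i)})$ has at most $2\sqrt s$ members. So except with probability $O(s/|\F'|)$, for every $i$, the distinct short messages in this list have distinct inner products with $\zeta_i$. Let $\tilde u_i$ be the short message in the list with $\ip{\zeta_i}{\tilde u_i}=\eta_i$ if there is exactly one, and let $\tilde u_i=0$ otherwise.

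The vector $\tilde u_i$ is determined before the next coins of the protocol of Lemma~\ref{lem:outer} are tossed. The $\tilde u_i$ therefore define a randomized prover for that protocol, and they satisfy the required system with probability at most $2^{-\lambda'}+n^{O(1)}/|\F'|$. If they do not satisfy it, then $\sum_i\ip{a_i}{\tilde u_i}\ne c$, except with probability $1/|\F'|$.

On the other hand, suppose that the inner products are distinct and the prover wins. Then $\tilde u_i$ satisfies the $i$th claim for every $i$, so $\sum_i\ip{a_i}{\tilde u_i}=\sum_ic_i=c$. Altogether, the prover wins with probability at most $2^{-\lambda'}+n^{O(1)}/|\F'|$.

Take $\lambda'=\rho_0\lambda+1$. By~\eqref{eq:params}, an extension $\F'$ of constant degree makes the second term at most $2^{-\lambda'}$.
\end{proof}

\paragraph{Opening phase.} The parties run a repeated version of \texttt{Open}, specified below, on the $3d$ claims in parallel. The verifier accepts if $\sum_ic_i=c$ and all $3d$ runs accept. Completeness is perfect. The commitment phase has length $O(Rn+s^{20})=O(Rn)$.

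\subsection{Proof of Theorem~\ref{thm:main}}
For part (a), use the network of Lemma~\ref{lem:skip}, which has resilience $b=1/16$. For part (b), use the network of Lemma~\ref{lem:path} with $g=\lfloor\delta k/7\rfloor$, which has resilience $b=2^{-g}$.

In both cases \texttt{Open} has soundness $\eps'=2s^{-2\mu b}$, where $\eps'\ge1/s$ and $\log(1/(2\eps'))=\Omega(b\log n)$. In the opening phase we use the repetition of Lemma~\ref{lem:rep}. It runs $O(\lambda N^2s^2)$ copies and queries $O(T/b)$ of them.

\paragraph{Round-by-round soundness.} Consider an unsatisfiable instance. During the commitment phase, use the labeling given by Lemma~\ref{lem:few} and Lemma~\ref{lem:commit}. It has error $2^{-\lambda}$, and at the end of the phase the transcript is doomed exactly when the prover has lost.

Suppose that the prover has lost. If $\sum_ic_i\ne c$, label all later transcripts doomed. Otherwise some claim is false, and we follow the labeling of Lemma~\ref{lem:rep} for the first false claim. A complete transcript that is doomed under these rules is rejected. If the prover has won the commitment phase, label later incomplete transcripts as not doomed. Finally, relabel every rejected complete transcript as doomed, which can only decrease the error of the last round.

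\paragraph{Length.} Since $W\le1$, each symbol of \texttt{Open} has $O(\log n)$ bits and occupies $O(1)$ symbols of $\F$. The opening phase has length $O(\lambda N^3s^{22})\le s^{24}\le n$. The total length is $O(Rn)$.

\paragraph{Rounds and queries.} There are $O(N)$ rounds. Each queried copy of \texttt{Open} costs $O(N+\Delta^2\,64^g)$ queries, and the commitment phase costs $O(1+\lambda/\log R)$.

In part (a), both $N$ and $\Delta^2\,64^g$ are $O(k/\log k)=O(\kappa)$, so the opening phase costs $O(T\kappa)$ queries. In part (b), $N=O(1/\delta)$, and the opening phase costs $O(2^gT\cdot64^g)$ queries. This is $O(T\log^\delta n)$, because $2^{7g}\le2^{\delta k}\le\log^\delta n$. \qed

\subsection{Proofs of Theorem~\ref{thm:small} and Theorem~\ref{thm:linear}}
Satisfiability of a Boolean circuit of size $n$ reduces to $\rics$ of size $O(n)$ over any field, since each gate and each constraint $z_i^2=z_i$ is one equation of rank one. Take a field of characteristic $2$ and size $\Theta(n^3)$, and apply Theorem~\ref{thm:main}(a) with $\lambda=2\log n$ and $R=n^{1/\kappa}$. This gives $O(\kappa)$ rounds and queries, length $n^{1+o(1)}$, and soundness $O(\kappa)/n^2\le1/n$. Theorem~\ref{thm:small} follows from the NP-completeness of circuit satisfiability.

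For Theorem~\ref{thm:linear}, apply Theorem~\ref{thm:main}(b) with $R=2$ and $\delta=1/2$, and note that $T\sqrt{\log n}\le\lambda+\sqrt{\log n}\le2\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:amortized}}
Use the network of Lemma~\ref{lem:dense}. Then \texttt{Open} has soundness $2s^{-\mu N/40}=n^{-\Omega(N)}$. Since $T\ge k^{26}\ge N$, running $O(T/N)$ copies in parallel and querying all of them gives soundness $2^{-\lambda-1}$. By Lemma~\ref{lem:commit}, the overall soundness is at most $2^{-\rho_0\lambda}+2^{-\lambda-1}\le2^{-\lambda}$.

Each symbol of \texttt{Open} has $O(k\log s)$ bits, and its final message has $O(k^{26}\log s)$ bits. Both quantities are $O(\lambda)$, so each occupies $O(1)$ symbols of $\F$. The opening phase therefore costs $O(T/N)\cdot O(N)=O(T)$ queries, and it has length $O(Ts^{20})\le n$. The total number of queries is $O(\lambda/\log R+T)=O(\lambda/\log R)$, and the number of rounds is $O(N)=\poly(\log\log n)$. \qed

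\begin{thebibliography}{99}\small
\bibitem{ABCY} G. Arnon, A. Bhangale, A. Chiesa, E. Yogev. A toolbox for barriers on interactive oracle proofs. TCC 2022.
\bibitem{STIR} G. Arnon, A. Chiesa, G. Fenzi, E. Yogev. STIR: Reed--Solomon proximity testing with fewer queries. CRYPTO 2024.
\bibitem{WHIR} G. Arnon, A. Chiesa, G. Fenzi, E. Yogev. WHIR: Reed--Solomon proximity testing with super-fast verification. EUROCRYPT 2025.
\bibitem{ACY} G. Arnon, A. Chiesa, E. Yogev. IOPs with inverse polynomial soundness error. FOCS 2023.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. J. ACM, 1998.
\bibitem{AS} S. Arora, M. Sudan. Improved low-degree testing and its applications. Combinatorica, 2003.
\bibitem{ARR} N. Athamnah, N. Ron-Zewi, R. Rothblum. Linear prover IOPs in log star rounds. ePrint 2025/1269.
\bibitem{BMMS} A. Baweja, P. Mishra, T. Mopuri, M. Shtepel. Query-optimal IOPPs for linear-time encodable codes. ePrint 2025/1588.
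\bibitem{BGLR} M. Bellare, S. Goldwasser, C. Lund, A. Russell. Efficient probabilistically checkable proofs and applications to approximation. STOC 1993.
\bibitem{FRI} E. Ben-Sasson, I. Bentov, Y. Horesh, M. Riabzev. Fast Reed--Solomon interactive oracle proofs of proximity. ICALP 2018.
\bibitem{BCGRS} E. Ben-Sasson, A. Chiesa, A. Gabizon, M. Riabzev, N. Spooner. Interactive oracle proofs with constant rate and query complexity. ICALP 2017.
\bibitem{BCGGRS} E. Ben-Sasson, A. Chiesa, L. Goldberg, T. Gur, M. Riabzev, N. Spooner. Linear-size constant-query IOPs for delegating computation. TCC 2019.
\bibitem{BCS} E. Ben-Sasson, A. Chiesa, N. Spooner. Interactive oracle proofs. TCC 2016-B.
\bibitem{DEEP} E. Ben-Sasson, L. Goldberg, S. Kopparty, S. Saraf. DEEP-FRI: sampling outside the box improves soundness. ITCS 2020.
\bibitem{BKS} E. Ben-Sasson, S. Kopparty, S. Saraf. Worst-case to average case reductions for the distance to a code. CCC 2018.
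\bibitem{CCH} R. Canetti, Y. Chen, J. Holmgren, A. Lombardi, G. Rothblum, R. Rothblum, D. Wichs. Fiat--Shamir: from practice to theory. STOC 2019.
\bibitem{DFKRS} I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: toward a polynomially-small error-probability. Computational Complexity, 2011.
\bibitem{DHK} I. Dinur, P. Harsha, G. Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. STOC 2015.
\bibitem{EGS} P. Erd\H{o}s, R. Graham, E. Szemer\'edi. On sparse graphs with dense long paths. Computers and Mathematics with Applications, 1975.
\bibitem{GMR} V. Guruswami, R. Manokaran, P. Raghavendra. Beating the random ordering is hard: inapproximability of maximum acyclic subgraph. FOCS 2008.
\bibitem{HKSS} P. Harsha, M. Kumar, R. Saptharishi, M. Sudan. An improved line-point low-degree test. FOCS 2024. arXiv:2311.12752.
\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. J. ACM, 1992.
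\bibitem{Meir} O. Meir. IP = PSPACE using error-correcting codes. SIAM J. Computing, 2013.
\bibitem{MZ} D. Minzer, K. Z. Zheng. Improved round-by-round soundness IOPs via Reed--Muller codes. FOCS 2025. arXiv:2504.00346.
\bibitem{Pugh} W. Pugh. Skip lists: a probabilistic alternative to balanced trees. Communications of the ACM, 1990.
\bibitem{RS} R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
\bibitem{RRR} O. Reingold, G. Rothblum, R. Rothblum. Constant-round interactive proofs for delegating computation. STOC 2016.
\bibitem{RR} N. Ron-Zewi, R. Rothblum. Local proofs approaching the witness length. FOCS 2020.
\bibitem{Schnitger} G. Schnitger. On depth-reduction and grates. FOCS 1983.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:surface}}\label{app:surface}
Let $\mathcal A$ be the set of points at which $f$ agrees with some member of $\List(f)$. Define $f'(x)=x_1^{D+1}$ for $x\in\mathcal A$, and $f'(x)=f(x)$ elsewhere.

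A polynomial of degree at most $D$ agrees with $f'$ inside $\mathcal A$ on at most a $(D+1)/Q$ fraction of the space. Outside $\mathcal A$, it agrees with $f'$ nowhere if it belongs to $\List(f)$, and on less than a $Q^{-1/8}$ fraction of the space otherwise. Thus $\agr_D(f')\le2Q^{-1/8}$. By Theorem~\ref{thm:hkss}, the expectation of $\agr_D(f'|_\ell)$ over a random line $\ell$ is at most $4Q^{-c_0/8}$.

Define
\[
Y(\alpha,\beta)=\E_{\tau_1}\left[\agr_D\big(\tau_2\mapsto f'(\Gamma(\tau_1,\tau_2))\big)\right].
\]
The event that $\beta=0$, or that $\tau_1$ is one of the $\theta_i$, has probability at most $(p+1)/Q$. Conditioned on its complement, $\tau_2\mapsto\Gamma(\tau_1,\tau_2)$ parametrizes a uniformly random line. Hence $\E Y\le5Q^{-c_0/8}$. By Markov's inequality, $Y\le Q^{-\mu}/2$ except with probability $10Q^{\mu-c_0/8}\le Q^{-\mu}$.

Suppose that $Y\le Q^{-\mu}/2$, and let $\psi$ be a local polynomial that differs from $P\circ\Gamma$ for every $P\in\List(f)$. We bound the fraction of points $\tau$ with $\psi(\tau)=f(\Gamma(\tau))$.
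\begin{itemize}
\item If $\Gamma(\tau)\in\mathcal A$, then $\psi$ agrees at $\tau$ with $P\circ\Gamma$ for some $P\in\List(f)$. By the Schwartz--Zippel lemma, such points have density at most $2Q^{1/8}(p+1)D/Q\le4Q^{-5/8}$.
\item If $\Gamma(\tau)\notin\mathcal A$, then $\psi(\tau)=f'(\Gamma(\tau))$. Since $\psi$ has degree at most $D$ in $\tau_2$, such points have density at most $Y$.
\end{itemize}
Altogether, $\agr(\psi,f\circ\Gamma)\le4Q^{-5/8}+Q^{-\mu}/2\le Q^{-\mu}$. \qed

\section{Proof of Lemma~\ref{lem:fold}}\label{app:fold}
Let $\gamma=\eps^2/(2\ell)$, and let $\mathcal P$ be the set of polynomials over $V\times V$ that are $\gamma$-close to $(\Omega_j)_j$. By~\eqref{eq:recover}, $|\mathcal P|\le4\ell^2/\eps^2$. We exclude two kinds of values $r$.

The first kind consists of those $r$ for which $\varphi_r(Z(x_j))=\varphi_r(v)$ for some $Z\in\mathcal P$, some $j$, and some $v\in\Omega_j$ with $v\ne Z(x_j)$. Two distinct elements of $V\times V$ have the same image under $\varphi_r$ for at most one $r$. So there are at most $|\mathcal P|\,L\ell\le4L\ell^3/\eps^2\le4L^2$ values of this kind.

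The second kind consists of those $r$ for which some polynomial $g_r$ is $\eps$-close to $(\varphi_r(\Omega_j))_j$ and does not lie in $\varphi_r(\mathcal P)$. For each such $r$, choose a set $S_r$ of at least $\eps L$ pairs $(j,v)$, with distinct indices $j$, such that $v\in\Omega_j$ and $\varphi_r(v)=g_r(x_j)$.

For two such values $r\ne r'$, the linear map $(\varphi_r,\varphi_{r'})$ is a bijection of $V\times V$. So there is a polynomial $Z$ with $\varphi_r(Z)=g_r$ and $\varphi_{r'}(Z)=g_{r'}$, and it satisfies $Z(x_j)=v$ for all $(j,v)\in S_r\cap S_{r'}$. Since $Z\notin\mathcal P$, we get $|S_r\cap S_{r'}|<\gamma L$. Now apply Lemma~\ref{lem:johnson} with $a=\eps/\ell$, in the disjoint union of the $\Omega_j$ padded to size $\ell L$. It shows that there are at most $2\ell/\eps\le L^2$ values of the second kind.

Finally, let $r$ be of neither kind, and let $g$ be $\eps$-close to $(\varphi_r(\Omega_j))_j$. Then $g=\varphi_r(Z)$ for some $Z\in\mathcal P$. Whenever $g(x_j)=\varphi_r(v)$ with $v\in\Omega_j$, we must have $Z(x_j)=v$, since $r$ is not of the first kind. Hence $Z$ is $\eps$-close to $(\Omega_j)_j$. \qed

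\end{document}
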